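# Obstructions to selection over Borel quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rancourt and Miller characterized when a countable Borel equivalence relation on a quotient of a Polish space is covered by countably many Borel transversals, and proved corresponding Feldman–Moore and Lusin–Novikov dichotomies. We strengthen all three theorems: the hypothesis is weaker, and the obstruction is an isomorphic copy of an explicit model on a union of whole classes. This yields a dichotomy for the existence of a single transversal or uniformization, for arbitrary countable sections. We classify the minimal obstructions, of which there are continuum many. For Polish targets we extend the dichotomies to σ-compact sections, answering a question of Kechris and Wolman.

## 1. Introduction

A *quotient* is a set $Q=X/F$, where $X$ is Polish and $F$ is a Borel equivalence relation. We write $\bar x$ for the $F$-class of $x$. A subset of a finite product of quotients is *Borel* (analytic, etc.) if its lift is. A map is *Borel* if its graph is. These are the weakly Borel sets and strongly Borel maps of [dRM].

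Finite products and Borel subsets of quotients are again quotients. By Souslin's theorem, Borel maps compose and pull Borel sets back to Borel sets. We write $\mathbb E_0$ for eventual equality on $2^{\mathbb N}$ and $N_s$ for the cylinder determined by a word $s$.

### Known results

Let $F$ be strongly idealistic in the sense of [dRM], for example a Borel orbit equivalence relation of a Polish group. Let $E$ be a countable Borel equivalence relation on $Q$.

De Rancourt and Miller [dRM, Theorem 1] proved that $Q$ is a countable union of Borel transversals if and only if no $\mathbb E_0/\mathbb F$ embeds into $E$. Here $\mathbb F$ is equality or, for a prime $p$, the subrelation $\mathbb F_p$ of $\mathbb E_0$ given by comparing digit sums modulo $p$. Their Theorems 2 and 5 are the corresponding Lusin–Novikov and Feldman–Moore dichotomies.

Over a quotient, having one Borel transversal is strictly weaker than being covered by countably many. The following is known about the weaker problem.

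* Miller [M1] characterized the existence of a Borel uniformization of $R\subseteq Q\times Y$ with countable sections when $Y$ is Polish; see also [KW, §1.2]. For pairs of equivalence relations he characterized when one can select a non-empty *finite set* from each class.
* Wolman [W, Chapter 4] proved dichotomies for quotient targets when the sections are σ-bounded finite, using essential values of cocycles (compare [M2]).
* Kechris and Wolman [KW, §1.3] showed that, for Polish targets, having a Borel uniformization is a $\boldsymbol\Pi^1_1$ condition for countable sections and is $\boldsymbol\Sigma^1_2$-complete for large sections. They asked whether there is a dichotomy or an anti-dichotomy for $K_\sigma$ sections.

I know [M1], [M2] and [W] only through summaries. I claim no novelty for the special cases of the results below that fall under these descriptions.

### The models

A *datum* is a triple $\delta=(G,\Omega,J)$ such that:

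* $\Omega$ is a countable, possibly empty, set;
* $G$ is a compact subgroup of $\mathrm{Sym}(\Omega)$, that is, a closed subgroup with finite orbits;
* $J$ is $\varnothing$ or $\mathbb N$;
* $G\ne1$ or $J\neq\varnothing$.

Put $I=\Omega\sqcup J$. A *fixed point* of $\delta$ is a point of $\Omega$ fixed by $G$. All other elements of $I$ are *moving*, and there is always at least one. The datum is *minimal* if it has no fixed point but every proper closed subgroup of $G$ fixes a point of $\Omega$.

Let $(g_n)$ list a countable dense subgroup of $G$, each element infinitely often. For $s,t\in2^n$ put
$$g^s=g_0^{s(0)}\cdots g_{n-1}^{s(n-1)},\qquad \rho(s^\frown c,\,t^\frown c)=g^s(g^t)^{-1}.$$
This defines a cocycle $\rho:\mathbb E_0\to G$. Let $M_\delta$ be the quotient of $2^{\mathbb N}\times I$ by the identifications
$$(c,\rho(c,d)\omega)\sim(d,\omega)\qquad(c\,\mathbb E_0\,d,\ \omega\in\Omega).$$
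There are no identifications on $2^{\mathbb N}\times J$. Write $[c,i]$ for the points of $M_\delta$, and let $[c,i]\mathrel{E_\delta}[d,j]$ mean $c\,\mathbb E_0\,d$. The *class over $c$* consists of the points $[c,\omega]$ for $\omega\in\Omega$ and $[d,j]$ for $d\,\mathbb E_0\,c$, $j\in J$. The *moving part* of $M_\delta$ is $\{[c,i]: i\text{ is moving}\}$.

A *covering* between equivalence relations is a Borel map that sends each class bijectively onto a class. We write $E\sqsubseteq E'$ if there is an injective covering from $E$ to $E'$.

### Results

Call a countable Borel equivalence relation $E$ on $Q=X/F$ *tame* if there are Borel maps $e_n:X\to Q$, not required to be $F$-invariant, with
$$[\bar x]_E=\{e_n(x):n\in\mathbb N\}\qquad(x\in X).$$
If $F$ is strongly idealistic, every such $E$ is tame [dRM, Theorem 2.12].

**Theorem A.** *Let $E$ be a tame countable Borel equivalence relation on a quotient $Q$.*

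*(a) $E$ has no Borel transversal if and only if $E_\delta\sqsubseteq E$ for some minimal datum $\delta$.*

*(b) $E$ is not the orbit equivalence relation of a countable group of Borel automorphisms if and only if $E_\delta\sqsubseteq E$ for some $\delta$ with a fixed point.*

*(c) $Q$ is not a countable union of Borel transversals if and only if $E_\delta\sqsubseteq E$ for some $\delta$.*

*(d) Let $S$ be a non-empty set of positive integers, and suppose every class has at least $\min S$ points. There is no Borel set $B$ with $|B\cap C|\in S$ for every class $C$ if and only if $E_\delta\sqsubseteq E$ for some $\delta$ in which $\Omega$ has no $G$-invariant subset with size in $S$.*

Covering by countably many Borel transversals implies tameness, and so does generation by a countable group. Thus (b) and (c) characterize these two properties on *every* quotient: each holds exactly when $E$ is tame and the corresponding obstructions are absent.

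Next let $R\subseteq Q_0\times Q_1$ be Borel with countable vertical sections. Let $E_R$ be the relation on $R$ of having the same first coordinate, so that uniformizations of $R$ are transversals of $E_R$. If $Q_1$ is a quotient by a strongly idealistic relation, then $E_R$ is tame and $R$ has Borel projection [dRM, Theorem 2.12].

Say that $\delta$ *occurs in* $R$ if there are a Borel injection $\alpha:2^{\mathbb N}/\mathbb E_0\to Q_0$ and a Borel map $\beta:M_\delta\to Q_1$ such that $\beta$ is injective on the moving part and maps the class over each $c$ bijectively onto $R_{\alpha([c])}$.

**Theorem B.** *Suppose $E_R$ is tame. Then $R$ has a Borel uniformization if and only if no minimal datum occurs in $R$. It is a countable union of Borel uniformizations if and only if no datum occurs in $R$.*

**Theorem C.** *For data $\delta=(G,\Omega,J)$ and $\delta'=(G',\Omega',J')$, we have $E_\delta\sqsubseteq E_{\delta'}$ if and only if $J=J'$ and some bijection $\Omega\to\Omega'$ conjugates $G$ into $G'$.*

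*Consequently, non-isomorphic minimal data give $\sqsubseteq$-incomparable relations. Every non-trivial metrizable profinite group appears in a minimal datum. Every $\sqsubseteq$-basis for the tame relations without a Borel transversal has at least continuum many members.*

Theorems A(c), B and A(b) strengthen Theorems 1, 2 and 5 of [dRM], as explained in §5. Theorem C shows that the *mixed* models, with $\Omega$ and $J$ both non-empty, cannot be omitted from A(a). They escape both the finite-selection and the σ-bounded finite theories: they admit finite selections, but are not countable unions of Borel sets that are finite in each class (Lemma 3.2).

**Theorem D.** *Let $Q=X/F$ be any quotient, $Y$ a Polish space, and $P\subseteq Q\times Y$ Borel.*

*(a) If the sections of $P$ are $F_\sigma$ (respectively $K_\sigma$), exactly one of the following holds.*

1. *$P$ is a countable union of Borel sets with closed (respectively compact) sections.*
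2. *There are a continuous embedding $\varphi:2^{\mathbb N}\to X$ of $\mathbb E_0$ into $F$ and a continuous injection $\psi:2^{\mathbb N}\to Y$ such that $(\overline{\varphi(c)},\psi(d))\in P\iff c\,\mathbb E_0\,d$.*

*(b) If the sections of $P$ are non-empty and $K_\sigma$, exactly one of the following holds.*

1. *$P$ has a Borel uniformization.*
2. *There are integers $k_n\ge2$, a continuous embedding $\varphi$ of eventual equality on $\prod_nk_n$ into $F$, and a Borel map $\psi:Y\to\prod_nk_n$ such that $(\overline{\varphi(c)},y)\in P$ implies $\psi(y)(n)\ne c(n)$ for all but finitely many $n$.*

*For $X=Y=\mathbb N^{\mathbb N}$, alternative (b)(1) is a $\boldsymbol\Pi^1_1$ condition on the Borel codes of such pairs $(F,P)$.*

Part (a) extends the Polish-target case of [dRM, Theorem 2] beyond countable sections. Part (b) answers the question of Kechris and Wolman.

## 2. Tools

We use standard effective descriptive set theory [Mo, HKL]. In each argument we relativize to a parameter that makes the spaces recursively presented and the given Borel objects $\Delta^1_1$. We need the following facts.

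**(E1)** If $\Phi$ is a $\Pi^1_1$ on $\Sigma^1_1$ property of subsets of a quotient, then the union of the $\Sigma^1_1$ sets satisfying $\Phi$ is $\Pi^1_1$. To see this, apply the first reflection theorem to the property $\Phi(\bar A)$ of sets $A\subseteq X$, and use the $\Pi^1_1$ coding of $\Delta^1_1$ sets.

**(E2)** Every non-empty $\Sigma^1_1$ subset of a quotient contains a *generic* point $q$: every $\Pi^1_1$ set containing $q$ has a $\Sigma^1_1$ subset containing $q$. This follows from the Baire category theorem for the Gandy–Harrington topology on $X$.

**(E3)** Disjoint $\Sigma^1_1$ subsets of a quotient are separated by a $\Delta^1_1$ set. This is the invariant separation theorem of [HKL].

If $E$ is tame, quantification over an $E$-class can be replaced by number quantification over the points $e_n(x)$. It therefore preserves Borel, $\Sigma^1_1$ and $\Pi^1_1$ sets.

The next lemma packages the usual fusion argument. Given integers $k_n\geq2$ and finite non-empty sets $I_0\subseteq I_1\subseteq\cdots$, put $T_n=\prod_{m<n}k_m$. For $j<k_n$, the $j$th *face* of $u\in X^{T_{n+1}\times I_{n+1}}$ is the tuple $(u(s^\frown j,i))_{s\in T_n,\,i\in I_n}$.

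**Lemma 2.1 (fusion).** *Suppose that at stage $n$ of a construction we choose $I_n$, $k_{n-1}$ (if $n>0$), a $\Sigma^1_1$ set $U_n\subseteq X^{T_n\times I_n}$, and $u_n\in U_n$. Each stage can be answered by a $\Sigma^1_1$ set $U_n'$, with $u_n\in U'_n\subseteq U_n$, so that the following holds. If all faces of members of $U_{n+1}$ lie in $U_n'$ for every $n$, then there is a continuous $\pi:\prod_nk_n\times\bigcup_nI_n\to X$ with*
$$(\pi(s^\frown c,i))_{s\in T_n,\,i\in I_n}\in U_n\qquad\text{for all $n$ and all }c\in\prod_{m\ge n}k_m .$$

*Proof.* Write $U_m$ as the projection of a $\Pi^0_1$ set $W_m\subseteq X^{T_m\times I_m}\times\mathbb N^{\mathbb N}$. An *annotation* of $u\in X^{T_n\times I_n}$ assigns to each $m\le n$ and $t\in\prod_{m\le l<n}k_l$ a witness $w_{m,t}$ such that
$$\big((u(s^\frown t,i))_{s\in T_m,\,i\in I_m},\ w_{m,t}\big)\in W_m .$$
The faces of an annotated tuple inherit annotations, and different faces use different witness variables.

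We build $\Sigma^1_1$ sets $A_n$ of annotated tuples and let $U'_n$ be the projection of $A_n$. Since the faces of $u_n$ lie in $U'_{n-1}$, we can annotate $u_n$ so that its faces lie in $A_{n-1}$. Fix a basic neighbourhood of this annotated tuple, of diameter at most $2^{-n}$ in every coordinate. Let $A_n$ consist of the annotated tuples in this neighbourhood whose faces lie in $A_{n-1}$. For $n=0$ there is no condition on faces.

For $c\in\prod k_n$, the sets of values taken on $A_n$ by the coordinate $(c|n,i)$ are non-empty and decreasing, with vanishing diameters. They converge to a point $\pi(c,i)$, which depends continuously on $c$. The witnesses converge in the same way. Since each $W_m$ is closed, the conclusion follows. ∎

**Lemma 2.2 (blocks).** *Let $K=\prod_l k_l$. Let $R\subseteq K^2$ be meager and $D\subseteq K^2$ be closed nowhere dense. There are consecutive finite intervals $L_n$ partitioning $\mathbb N$, with $l_n=\min L_n$, and words $w_{n,i}\in\prod_{l\in L_n}k_l$ beginning with $i$, for $i<k_{l_n}$, such that the map*
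$$c\mapsto w_{0,c(0)}{}^\frown w_{1,c(1)}{}^\frown\cdots$$
*sends pairs of distinct points outside $D$, and pairs differing infinitely often outside $R$. In the recursive construction, the words of stage $n$ may be prolonged arbitrarily, to a common length, before stage $n+1$.*

*Proof.* Take decreasing dense open sets $O_n\subseteq K^2\setminus D$ whose intersection misses $R$. At stage $n$, start with the one-letter words. Extend them finitely many times to arrange
$$N_{v^\frown w_{n,i}}\times N_{v'^\frown w_{n,j}}\subseteq O_n$$
for all $i\ne j$ and all concatenations $v,v'$ of one word from each earlier stage. Further extension preserves this. ∎

## 3. The models

We use freely that $\mathbb E_0$-saturations of meager sets are meager and that $\mathbb E_0$ is generically ergodic.

**Lemma 3.1.** *Let $G$ act continuously on a countable discrete set $\Lambda$. Let $u$ be a Borel map from an invariant comeager Borel subset of $2^{\mathbb N}$ to $\Lambda$, with $u(c)=\rho(c,d)u(d)$ whenever $c\,\mathbb E_0\,d$. Then $u$ is constant on a comeager set, with a $G$-fixed value.*

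*Proof.* There are $\lambda\in\Lambda$ and $s\in2^m$ such that $u=\lambda$ on a comeager subset of $N_s$. For $\gamma$ in the chosen dense subgroup, take $n\ge m$ with $g_n=(g^s)^{-1}\gamma g^s$. Then
$$\rho(s\,0^{n-m}1\,c,\ s\,0^{n-m}0\,c)=\gamma$$
for all $c$, so $\gamma\lambda=\lambda$. By density, $G$ fixes $\lambda$. Thus $u^{-1}(\lambda)$ is invariant and non-meager, hence comeager. ∎

**Lemma 3.2.** *Suppose $B\subseteq M_\delta$ is Borel and meets each class in a finite set. There is a finite $G$-invariant $D\subseteq\Omega$ such that, for comeagerly many $c$, the part of $B$ in the class over $c$ is $\{[c,\omega]:\omega\in D\}$.*

*In particular, if $B$ is a partial transversal and $i$ is moving, then $\{c:[c,i]\in B\}$ is meager.*

*Proof.* Apply Lemma 3.1 to $u(c)=\{\omega:[c,\omega]\in B\}$. For $j\in J$, the Borel set $\{c:[c,j]\in B\}$ meets each $\mathbb E_0$-class in a finite set. It is therefore meager, as is its saturation. ∎

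**Lemma 3.3.** *Let $\delta=(G,\Omega,J)$ and $\delta'=(G',\Omega,J)$ be data with $G\le G'$, and let $R\subseteq2^{\mathbb N}\times2^{\mathbb N}$ be meager. There is an injective covering $\theta:M_\delta\to M_{\delta'}$ such that $(c',d')\notin R$ whenever the classes over $c'$ and $d'$ are distinct classes in its image. If $G=G'$, then $\theta$ preserves the moving part.*

*Proof.* Enlarge $R$ so that it contains $\mathbb E_0$ and is $\mathbb E_0$-invariant in both coordinates. Let $(g_n)$ and $(g'_n)$ be the sequences defining the models. Write $\Omega$ as an increasing union of finite $G'$-invariant sets $\Omega_n$.

Apply Lemma 2.2 to $R$. At stage $n$, prolong the words so that $|L_n|\ge2$ and the ordered products satisfy
$$\prod_{l\in L_n}(g'_l)^{w_{n,0}(l)}=1,\qquad a_n:=\prod_{l\in L_n}(g'_l)^{w_{n,1}(l)}\ \text{ agrees with $g_n$ on }\Omega_n .$$
This is possible because one further digit $1$, suitably placed, changes a product to any prescribed element of the dense subgroup of $G'$.

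Let $\varphi$ be the concatenation map. It is an injective reduction of $\mathbb E_0$ to itself and sends inequivalent pairs outside $R$. With $a^s$ defined like $g^s$, we have
$$\rho'(\varphi(s^\frown c),\varphi(t^\frown c))=a^s(a^t)^{-1}.$$
For $\omega\in\Omega_n$ put
$$h(c)\omega=a^{c|n}(g^{c|n})^{-1}\omega .$$
This does not depend on $n$, because $a_ng_n^{-1}$ is the identity on $\Omega_n$. Thus $h(c)\in G'$. For $c\,\mathbb E_0\,d$,
$$h(c)\rho(c,d)=\rho'(\varphi(c),\varphi(d))\,h(d),\tag{1}$$
since for large $n$ both sides agree on $\Omega_n$ with $a^{c|n}(g^{d|n})^{-1}$. Hence $\theta[c,\omega]=[\varphi(c),h(c)\omega]$ is well defined, and is a bijection between the $\Omega$-parts of corresponding classes.

Suppose $J=\mathbb N$. Let $V$ be the group of finitely supported elements of $(\mathbb Z/2)^{\mathbb N}$. Let $V_0$ be generated by the vectors $w_{n,0}+w_{n,1}$, extended by zeros. Then $\varphi$ maps the $\mathbb E_0$-class of $c$ onto $\varphi(c)+V_0$. Since $|L_n|\geq 2$, the index of $V_0$ is infinite. Choose coset representatives $(v_m)_{m\in\mathbb N}$ and a bijection $j\mapsto(j_0,j_1)$ from $\mathbb N$ to $\mathbb N^2$. Then
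$$\theta[c,j]=[\varphi(c)+v_{j_0},\,j_1]$$
is a bijection between the $J$-parts of corresponding classes. ∎

**Lemma 3.4.** *If there is a covering $f$ from $E_\delta$ to a countable Borel equivalence relation $E$, then $E_\delta\sqsubseteq E$.*

*Proof.* Fix a moving $i$. Each fibre of $f$ is a Borel partial transversal. By Lemma 3.2 and the countability of the classes, the Borel relation $R=\{(c,d):f[c,i]\mathrel Ef[d,i]\}$ has meager sections. It is meager by the Kuratowski–Ulam theorem. With $\theta$ given by Lemma 3.3, the covering $f\circ\theta$ sends distinct classes to distinct classes, so it is injective. ∎

## 4. The Galois group of a class

Fix a tame $E$ on $Q=X/F$, with witnesses $(e_n)$. A set is *$k$-thin* if it meets each class in at most $k$ points, and *thin* if it is $k$-thin for some $k$. Every analytic $k$-thin set is contained in a Borel one, by [dRM, Proposition 2.1] applied to the hypergraph of $(k+1)$-tuples of distinct $E$-related points.

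By (E1), the set $Q_\infty$ of points lying in no thin $\Sigma^1_1$ set is $\Sigma^1_1$.

**Throughout this section, $C$ is the $E$-class of a generic point.** A subset of $C^k$ is *definable* if it is $A\cap C^k$ for some $\Sigma^1_1$ set $A\subseteq Q^k$. Equality and inequality are definable. Definable sets are closed under finite unions, finite intersections, products, and existential quantification over $C$.

Let $\Omega$ be the union of the finite definable subsets of $C$. Let $G$ be the group of permutations of $\Omega$ that preserve $R\cap\Omega^k$ for every definable $R\subseteq C^k$. This group is closed and has finite orbits. Put $J=\varnothing$ if $C=\Omega$, and $J=\mathbb N$ otherwise. Write $\delta_C=(G,\Omega,J)$.

**Lemma 4.1.** *A definable subset of $C$ of finite size $k$ is the trace on $C$ of a $k$-thin $\Sigma^1_1$ set. Consequently $C\setminus\Omega=C\cap Q_\infty$, and this set is empty or infinite.*

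*Proof.* Suppose $A$ is $\Sigma^1_1$ and $|A\cap C|=k$. The set $\{q:|A\cap[q]_E|\le k\}$ is $\Pi^1_1$, so it has a $\Sigma^1_1$ subset $B$ containing the generic point. Then $A\cap[B]_E$ is as required.

It follows that $C\setminus\Omega=C\cap Q_\infty$. This set is definable, so if it is finite, it is contained in $\Omega$ and hence empty. ∎

The next two lemmas are versions of Krasner's Galois correspondence and P. M. Neumann's separation lemma. They need proof here because definable sets are not closed under complements.

**Lemma 4.2.** *For $a\in\Omega^k$, the orbit $Ga$ is the least definable set containing $a$.*

*Proof.* If $R$ is finite and definable, then its complement is definable: $b\notin R$ exactly when there are $|R|$ distinct members of $R$, all different from $b$.

Since $a$ lies in a finite definable set, there is a least definable set $O_a$ containing it. By the preceding observation, every definable set contains $O_a$ or misses it. Clearly $Ga\subseteq O_a$.

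Let $b\in O_a$. Take a finite definable $D\subseteq C$ containing the entries of $a$, and an injective enumeration $d$ of $D$. Write $a=p(d)$, where $p$ selects coordinates. The definable set $p(O_d)$ contains $a$, so $b=p(d')$ for some $d'\in O_d$. The tuples $d$ and $d'$ lie in the same definable sets. Thus $d\mapsto d'$ is a permutation of $D$ that preserves all definable relations on $D$ and sends $a$ to $b$.

Such permutations restrict to smaller definable sets. König's lemma, applied along an increasing sequence of sets $D$ exhausting $\Omega$, gives $g\in G$ with $ga=b$. ∎

**Lemma 4.3.** *If $R\subseteq(C\setminus\Omega)^k$ is non-empty and definable, and $H\subseteq C$ is finite, then some tuple in $R$ has no entry in $H$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Suppose $H$ meets the range of every tuple in $R$. There are infinitely many such ranges, since otherwise their union would be a non-empty finite definable subset of $C\setminus\Omega$.

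By the sunflower lemma [ER], there are $|H|+2$ distinct ranges whose pairwise intersections all equal one set $K$, the kernel. Necessarily $|K|<k$. The kernel of *every* such sunflower meets $H$, since one of its disjoint petals misses $H$. In particular $l=|K|\ge1$.

Consider the injective $l$-tuples that enumerate kernels of such sunflowers. They form a non-empty subset of $(C\setminus\Omega)^l$. It is definable, by existential quantification over $|H|+2$ members of $R$. All its members meet $H$, contrary to the induction hypothesis. ∎

The key step is that one can prescribe the motion inside $\Omega$ while displacing points outside it.

**Lemma 4.4.** *Let $R\subseteq\Omega^l\times(C\setminus\Omega)^k$ be definable, $(a,b)\in R$, and $g\in G$. There is $b'$, with no entry in common with $b$, such that $(ga,b')\in R$.*

*Proof.* For $k=0$ this is the definition of $G$, and for $l=0$ it is Lemma 4.3. Otherwise, intersect $R$ with the definable set $Ga\times C^k$. Repeated use of Lemma 4.3 gives $(a_n,b_n)\in R$, for $n\in\mathbb N$, with the $b_n$ pairwise disjoint. Since $Ga$ is finite, the definable set
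$$\{a'\in Ga:\ R_{a'}\text{ contains $k+1$ pairwise disjoint tuples}\}$$
is non-empty. It is $G$-invariant, so it contains $ga$. One of the corresponding $k+1$ tuples is disjoint from $b$. ∎

**Proposition 4.5.** *If $G\neq1$ or $J\neq\varnothing$, then $E_{\delta_C}\sqsubseteq E$.*

*Proof.* By Lemma 3.4 it suffices to construct a covering. We apply Lemma 2.1 with $k_n=2$ and $I_n=\Omega_n\sqcup J_n$. Here the $\Omega_n$ are finite definable sets exhausting $\Omega$, and the $J_n$ are finite initial segments exhausting $J$.

Call $u\in X^{2^n\times I_n}$ *standard* if:

* $\bar u(s,\omega)=(g^s)^{-1}\omega$ for all $s\in2^n$ and $\omega\in\Omega_n$;
* the points $\bar u(s,j)$, for $s\in2^n$ and $j\in J_n$, are distinct members of $C\setminus\Omega$.

Start with any non-empty $I_0$ of the stated form, an index $i_0\in I_0$, and a standard $u_0$. Every $u_n$ will be standard. Given $u_n$, let $U_n$ be the $\Sigma^1_1$ set of all $u\in X^{2^n\times I_n}$ such that:

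1. the points $\bar u(v)$ are $E$-related, and $\bar u(v)=\bar u(v')\iff\bar u_n(v)=\bar u_n(v')$ for all $v,v'\in2^n\times I_n$;
2. $\bar u(s,j)\in Q_\infty$ for all $s\in2^n$ and $j\in J_n$;
3. for all $m<n$ and $s\in2^n$, the point $e_m(u(s,i_0))$ is one of the $\bar u(v)$;
4. if $n>0$, both faces of $u$ lie in $U'_{n-1}$.

Then $u_0\in U_0$. Given $u_n\in U_n'$, we construct a standard $u_{n+1}\in U_{n+1}$.

Consider the tuples $\bar u$, for $u\in U_n'$, whose entries lie in $C$ and whose entries indexed by $2^n\times\Omega_n$ lie in $\Omega_n$. They form a definable set containing $\bar u_n$. By condition 2 and Lemma 4.1, Lemma 4.4 applies to it with $g=g_n^{-1}$. We obtain $u'\in U'_n$ with
$$\bar u'(s,\omega)=g_n^{-1}(g^s)^{-1}\omega=(g^{s^\frown1})^{-1}\omega,$$
such that the points $\bar u'(s,j)$ lie in $C\setminus\Omega$ and differ from all the $\bar u_n(t,j')$. They are distinct from each other by condition 1. For $i\in I_n$ put
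$$u_{n+1}(s^\frown0,i)=u_n(s,i),\qquad u_{n+1}(s^\frown1,i)=u'(s,i).$$

Condition 3 requires finitely many points of $C$ to appear. Choose a finite definable $\Omega_{n+1}\supseteq\Omega_n$ containing those that lie in $\Omega$, and also the $n$th element of $\Omega$ if there is one. Fill the new $\Omega$-coordinates as standardness prescribes. Every point of $\Omega_{n+1}$ then appears, at $s=0^{n+1}$.

If $J=\mathbb N$, choose a sufficiently large $J_{n+1}\supsetneq J_n$. Fill the new coordinates with representatives of distinct unused points of the infinite set $C\setminus\Omega$, including the required points that have not yet appeared. This completes the step.

Let $\pi:2^{\mathbb N}\times I\to X$ be given by Lemma 2.1. For $s,t\in2^n$ and $i,i'\in I_n$, condition 1 and standardness give
$$\bar\pi(s^\frown c,i)=\bar\pi(t^\frown c,i')\iff\bar u_n(s,i)=\bar u_n(t,i')\iff[s^\frown c,i]=[t^\frown c,i'].$$
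So $\pi$ induces a Borel map $M_{\delta_C}\to Q$ that sends each class injectively into a class. By condition 3, the image of the class over $c$ contains $e_m(\pi(c,i_0))$ for every $m$. It is therefore a whole class. ∎

## 5. Proofs of Theorems A, B and C

### Theorem A: the models are obstructions

Suppose $f$ witnesses $E_\delta\sqsubseteq E$. A Borel set meeting every $E$-class in a number of points belonging to $S$ pulls back to such a set in $M_\delta$. Lemma 3.2 then gives a $G$-invariant subset of $\Omega$ with size in $S$. This proves the "if" direction of (d), and that of (a) by taking $S=\{1\}$.

The last sentence of Lemma 3.2 shows that countably many Borel partial transversals cannot cover $M_\delta$. This proves the "if" direction of (c).

If $\omega_0$ is a fixed point and a countable group $\Gamma$ induces $E$, then the sets
$$\{[c,i]:f[c,i]=\gamma f[c,\omega_0]\}\qquad(\gamma\in\Gamma)$$
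are Borel transversals covering $M_\delta$. This is impossible, which proves the "if" direction of (b).

### Theorem A: finding the models

**(c)** Let $Z$ be the set of points lying in no $1$-thin $\Sigma^1_1$ set. It is $\Sigma^1_1$ by (E1).

If $Z=\varnothing$, countably many Borel partial transversals $B_n$ cover $Q$. Their saturations are Borel by tameness. Thus $T=\bigcup_n(B_n\setminus\bigcup_{m<n}[B_m]_E)$ is a Borel transversal, and the Borel transversals $B_n\cup(T\setminus[B_n]_E)$ cover $Q$.

Otherwise take a generic $q\in Z$, with class $C$. By Lemmas 4.1 and 4.2, $q$ is not a $G$-fixed point of $\Omega$. Hence $G\ne1$ or $J\neq\varnothing$, and Proposition 4.5 applies.

**(d)** Include $S$ in the parameter. Call $A\subseteq Q^{<\mathbb N}$ *good* if its members are injective tuples of $E$-related points with length in $S$, and any two members in the same class have the same range. This property is $\Pi^1_1$ on $\Sigma^1_1$. Let $Z$ be the set of points whose class contains no tuple from a good $\Sigma^1_1$ set. By (E1) and tameness, $Z$ is $\Sigma^1_1$.

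Suppose $Z=\varnothing$. For each good $\Sigma^1_1$ set $A$ and each $k\in S$, the entries of the $k$-tuples in $A$ form an analytic $k$-thin set. Enlarge it to a Borel $k$-thin set. We obtain countably many pairs $(B_n,k_n)$, with $k_n\in S$, such that every class meets some $B_n$ in exactly $k_n$ points. In each class use the first such $B_n$. By tameness the resulting set is Borel.

Otherwise let $C$ be the class of a generic point of $Z$. Suppose $D\subseteq\Omega$ is $G$-invariant and has size $k\in S$. By Lemmas 4.2 and 4.1, it is the trace of a $k$-thin $\Sigma^1_1$ set. The injective $E$-related $k$-tuples from that set form a good $\Sigma^1_1$ set with a member in $C$, a contradiction. So there is no such $D$.

Since $|C|\ge\min S$, it follows that $G\neq1$ or $J\neq\varnothing$. Proposition 4.5 finishes the proof.

**(a)** If there is no Borel transversal, (d) gives $E_{(G,\Omega,J)}\sqsubseteq E$ for a datum without fixed points. The intersection of a chain of closed subgroups $H\leq G$ without fixed points again has none, since for each $\omega$ the sets $\{h\in H:h\omega\ne\omega\}$ are compact, non-empty and nested. By Zorn's lemma there is a minimal such $H$. Then $(H,\Omega,J)$ is a minimal datum, and Lemma 3.3 gives $E_{(H,\Omega,J)}\sqsubseteq E$.

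**(b)** Regard $Q^+=E\subseteq Q\times Q$ as a quotient, and let $E^+$ be the relation of having the same first coordinate. The maps $(x,y)\mapsto(\bar x,e_n(x))$ show that $E^+$ is tame. Apply (c) to it.

Suppose $E_\delta\sqsubseteq E^+$. The diagonal is a Borel transversal of $E^+$, so $\delta$ has a fixed point by Lemma 3.2. The second projection is a covering from $E^+$ to $E$. Hence $E_\delta\sqsubseteq E$ by Lemma 3.4.

Otherwise $E$ is the union of the graphs of Borel maps $f_n:Q\to Q$. The restrictions of $f_m$ to the sets $\{q:f_nf_m(q)=q\}$ are Borel partial injections whose graphs cover $E$. They have Borel domains and ranges, as do all their powers.

As in [dRM, Proposition 2.11], replace each one by a Borel bijection with the same orbits. Keep it on cycles and on two-sided infinite paths, and close each finite path to a cycle. On one-sided infinite paths, number the points from the endpoint and apply a fixed transitive permutation of $\mathbb N$. These bijections generate a countable group inducing $E$. ∎

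### Theorem B

If $\delta$ occurs in $R$, then $(\alpha,\beta)$ witnesses $E_\delta\sqsubseteq E_R$. Conversely, the coordinates of a witness to $E_\delta\sqsubseteq E_R$ give maps $\alpha,\beta$ with all the required properties, except perhaps injectivity on the moving part.

The fibres of $\beta$ are Borel partial transversals. By Lemma 3.2 and the Kuratowski–Ulam theorem, the relation
$$\{(c,d):\beta[c,i]=\beta[d,j]\text{ for some moving }i,j\}$$
is meager. Composing with the map from Lemma 3.3 makes $\beta$ injective on the moving part. Thus $\delta$ occurs in $R$ if and only if $E_\delta\sqsubseteq E_R$. Now apply Theorem A(a) and (c). ∎

### Theorem C

The "if" direction is Lemma 3.3. Conversely, let $f$ witness $E_\delta\sqsubseteq E_{\delta'}$. By the classical Lusin–Novikov theorem there is a Borel $\varphi:2^{\mathbb N}\to2^{\mathbb N}$ such that $f$ maps the class over $c$ onto the class over $\varphi(c)$.

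For each finite $G'$-invariant $D'\subseteq\Omega'$, apply Lemma 3.2 to the preimage of $\{[c,\omega']:c\in2^{\mathbb N},\ \omega'\in D'\}$. This gives a finite $G$-invariant $D\subseteq\Omega$. In particular, over comeagerly many $c$, only points of the $\Omega$-part are sent to the $\Omega'$-part.

For a $G$-orbit $O\subseteq\Omega$, consider
$$\{f[c,\omega]:\omega\in O\}\cap(2^{\mathbb N}\times J').$$
This finite subset of a Polish space is an $\mathbb E_0$-invariant Borel function of $c$. It is therefore constant on a comeager set. Since $f$ is injective, the constant value is empty.

Thus, over an invariant comeager Borel set, $f$ matches the $\Omega$-part with the $\Omega'$-part and the $J$-part with the $J'$-part. Hence $J=J'$. The formula $f[c,\omega]=[\varphi(c),h(c)\omega]$ defines bijections $h(c):\Omega\to\Omega'$ that satisfy (1) and map each $D$ onto the corresponding $D'$.

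The group $G$ acts on sets of bijections $D\to D'$ by precomposition with inverses. By (1), Lemma 3.1 applies to
$$u(c)=\{g'\circ h(c)|_D:g'\in G'\}.$$
Choose $c$ for which $u(c)$ is $G$-fixed for every $D'$. For $g\in G$, the permutation $h(c)gh(c)^{-1}$ then agrees on each $D'$ with a member of $G'$. Since $G'$ is closed, $h(c)Gh(c)^{-1}\le G'$. This proves the first assertion. If both data are minimal, the inclusion is an equality, so the data are isomorphic.

A non-trivial metrizable profinite group $G$ acts faithfully and without fixed points on the countable set $\bigsqcup_HG/H$, where $H$ ranges over its proper open subgroups. Every proper closed subgroup lies in some such $H$. So this action gives a minimal datum for either choice of $J$. The groups $\prod_{p\in A}\mathbb Z/p$, for non-empty sets $A$ of primes, give continuum many non-isomorphic minimal data.

Finally, for each minimal $\delta$, a basis contains some $B\sqsubseteq E_\delta$. By Theorem A(a), $E_{\delta''}\sqsubseteq B$ for some minimal $\delta''$, and necessarily $\delta''\cong\delta$. So $B$ determines $\delta$ up to isomorphism, and the basis has at least continuum many members. ∎

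### Recovering the obstructions of de Rancourt and Miller

Let $i$ be a moving index of $\delta$. If $i\in J$, put $c^*=c$ and let $\mathbb F$ be equality.

If $i\in\Omega$, some $\gamma$ in the dense subgroup moves $i$. After passing to a power, the $\gamma$-orbit of $i$ has prime size $p$. Let $c^*$ carry the digits of $c$ on the infinite set $\{n:g_n=\gamma\}$ and be zero elsewhere, and put $\mathbb F=\mathbb F_p$.

In both cases $c\mapsto[c^*,i]$ induces an embedding of $\mathbb E_0/\mathbb F$ into the moving part of $M_\delta$. If $\omega_0$ is a fixed point, adjoining the map $c\mapsto[c^*,\omega_0]$ embeds their relation $(\mathbb E_0\times I(2))/(\mathbb E_0\sqcup\mathbb F)$. Thus Theorems A(c), B and A(b) yield the obstructions in [dRM, Theorems 1, 2 and 5].

## 6. Proof of Theorem D

We identify $P$ with its lift to $X\times Y$, and "invariant" means $F$-invariant in the first coordinate. We use two classical results.

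* (Saint Raymond.) A Borel set with $F_\sigma$ sections is a countable union of Borel sets with closed sections [K, 35.45].
* (Kunugui–Novikov.) A Borel set with open sections has the form $\bigcup_mB_m\times V_m$, where the $B_m$ are Borel and $(V_m)$ is a fixed basis of $Y$ [K, 28.7].

In the applications of Lemma 2.1 below, $I_n$ is a singleton and $u_n\in U_n$ is arbitrary.

### Part (a)

The $K_\sigma$ version follows from the $F_\sigma$ version by embedding $Y$ in the Hilbert cube. Note that in alternative (2) we have $\psi(c)\in P_{\varphi(c)}\subseteq Y$.

Suppose both alternatives hold. Pulling back, we get $\mathbb E_0=\bigcup_nR_n$, where each $R_n$ is Borel, is $\mathbb E_0$-invariant in the first coordinate, and has closed sections. Some set $\{c:(c,c)\in R_n\}$ is comeager in a cylinder $N_s$. For comeagerly many $c$, the section $(R_n)_c$ then contains $[c]_{\mathbb E_0}\cap N_s$, and hence all of $N_s$. This contradicts $R_n\subseteq\mathbb E_0$.

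To show that one alternative holds, write $P=\bigcup_rP^r$, where
$$(X\times Y)\setminus P^r=\bigcup_mB_{r,m}\times V_m$$
with each $B_{r,m}$ Borel. For $A\subseteq X\times Y$ put $A[x]=\bigcup_{x'Fx}A_{x'}$. Call $A$ *small* if the closure of $A[x]$ is contained in $P_x$ for every $x$. This property is $\Pi^1_1$ on $\Sigma^1_1$.

**Claim.** *Every small analytic $A$ is contained in an invariant Borel subset of $P$ with closed sections.*

The sets $H_m=\{x:A[x]\cap V_m=\varnothing\}$ are invariant and coanalytic, and the sets $H_m\times V_m$ cover the complement of $P$. By Novikov's separation theorem [K, 28.5], this complement is a union of Borel sets $D_m\subseteq H_m\times V_m$. Invariant separation gives invariant Borel sets $H'_m$ with $\mathrm{proj}_X(D_m)\subseteq H'_m\subseteq H_m$. The complement of $\bigcup_mH'_m\times V_m$ proves the claim.

Let $Z$ be the set of points of $P$ lying in no small $\Sigma^1_1$ set. It is $\Sigma^1_1$ by (E1). If it is empty, the claim gives alternative (1). Assume it is non-empty.

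Fix $r_n\in\mathbb N$ and $s_n,t_n\in2^n$ such that, for all $r,s,t$, some $n$ has $r_n=r$, $s\subseteq s_n$ and $t\subseteq t_n$. Apply Lemma 2.1 in $X\times Y$, with $k_n=2$ and $U_0=Z$. Each tuple in $U_n$ will consist of points of $Z$ lying over a single $F$-class.

Given $U_n'$, the set $A=\{u(t_n):u\in U_n'\}$ is a non-empty $\Sigma^1_1$ subset of $Z$, so it is not small. Choose $x$ and a point $y\notin P_x$ in the closure of $A[x]$. Choose $u^0\in U'_n$ over the class of $x$, and let $x^0$ be the first coordinate of $u^0(s_n)$.

Since $(x^0,y)\notin P^{r_n}$, there is $m$ with $(x^0,y)\in B_{r_n,m}\times V_m$. By the choice of $y$, there is $u^1\in U'_n$ over the same class with $u^1(t_n)\in X\times V_m$.

Let $U_{n+1}$ consist of the tuples $u$ over a single $F$-class whose faces lie in $U_n'$ and which satisfy
$$u(s_n{}^\frown0)\in B_{r_n,m}\times Y,\qquad u(t_n{}^\frown1)\in X\times V_m .$$
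It is non-empty, since it contains the tuple with faces $u^0,u^1$.

We obtain a continuous $(\varphi,\psi):2^{\mathbb N}\to P$ such that $\varphi$ is a homomorphism from $\mathbb E_0$ to $F$. Moreover, $(\varphi\times\psi)^{-1}(P^{r_n})$ misses $N_{s_n{}^\frown0}\times N_{t_n{}^\frown1}$. So every $(\varphi\times\psi)^{-1}(P^r)$ is nowhere dense, and $R=(\varphi\times\psi)^{-1}(P)$ is meager.

The relation $R$ contains every pair $(c,d)$ with $\varphi(c)\mathrel F\varphi(d)$ or $\psi(c)=\psi(d)$. In particular it contains $\mathbb E_0$ and the closed set
$$D=\{(c,d):\varphi(c)=\varphi(d)\text{ or }\psi(c)=\psi(d)\},$$
which is therefore nowhere dense. Composing $\varphi$ and $\psi$ with the map from Lemma 2.2 gives alternative (2). ∎

For countable sections, the $K_\sigma$ form of alternative (1) gives the Lusin–Novikov conclusion. Indeed, a Borel set with countable compact sections defines a Borel map from $Q$ to the hyperspace $K(Y)$. By separation its range lies in a Borel family of countable compact sets, and the classical Lusin–Novikov theorem applies to that family.

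### Part (b)

Suppose both alternatives hold, and let $f:X\to Y$ be an invariant Borel uniformization. Then $\psi\circ f\circ\varphi$ is invariant under eventual equality, so it has a constant value $z$ on a comeager set. Thus comeagerly many $c$ are eventually different from $z$. This is impossible, since the set of such $c$ is meager.

To show that one alternative holds, we may assume $Y=2^{\mathbb N}$. To see this, embed $Y$ in the Hilbert cube and pull $P$ back along a continuous surjection $p$ from $2^{\mathbb N}$ onto the cube. A uniformization pushes forward along $p$, and a map $\psi$ can be composed with a Borel right inverse of $p$.

By Saint Raymond's theorem, write $P_x=\bigcup_nK_n(x)$, where the $K_n:X\to K(2^{\mathbb N})$ are Borel and increase with $n$. Let $Z$ be the set of $x$ for which no invariant $\Delta^1_1$ map $f:X\to2^{\mathbb N}$ has $f(x)\in P_x$. By the coding of $\Delta^1_1$ sets, $Z$ is $\Sigma^1_1$.

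If $Z=\varnothing$, enumerate these maps and use at each $x$ the first that works. This gives alternative (1). Assume $Z\neq\varnothing$.

**Claim.** *Let $U\subseteq Z^l$ be a non-empty $\Sigma^1_1$ set of tuples, each within one $F$-class. Fix $n$ and put $K_n(u)=\bigcup_{j<l}K_n(u_j)$. There are $k\geq2$, tuples $u^0,\dots,u^{k-1}\in U$ in a common $F$-class, and clopen sets $O_i\supseteq K_n(u^i)$ with $\bigcap_{i<k}O_i=\varnothing$.*

Suppose not; repetitions make the requirement $k\ge2$ harmless. For $t\in2^{<\mathbb N}$, let $B_t$ be the set of $x$ for which there are finitely many $u^i\in U$ in the class of $x$ and clopen sets $O_i\supseteq K_n(u^i)$ with $N_t\cap\bigcap_iO_i=\varnothing$. These sets are invariant and uniformly $\Sigma^1_1$, and
$$B_\varnothing=\varnothing,\qquad B_{t^\frown0}\cap B_{t^\frown1}\subseteq B_t.$$

Put $X_\varnothing=X$. Suppose $X_t$ is an invariant $\Delta^1_1$ set disjoint from $B_t$. By (E3), it splits into invariant $\Delta^1_1$ sets $X_{t^\frown0}$ and $X_{t^\frown1}$, disjoint from $B_{t^\frown0}$ and $B_{t^\frown1}$ respectively. These requirements are $\Pi^1_1$ in the codes. By $\Pi^1_1$ uniformization on $\mathbb N$, the codes can be chosen as a $\Delta^1_1$ function of $t$.

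Define an invariant $\Delta^1_1$ map $f$ by requiring $x\in X_{f(x)|m}$ for all $m$. Let $x$ be an entry of some $u\in U$. If $f(x)\notin K_n(u)$, then $N_t$ misses $K_n(u)$ for some initial segment $t$ of $f(x)$. The complement of $N_t$ then witnesses $x\in B_t$, which is false. So $f(x)\in K_n(u)\subseteq P_x$. This contradicts $x\in Z$ and proves the claim.

Apply Lemma 2.1 with $U_0=Z$. At stage $n$, the claim applied to $U'_n$ gives $k_n$ and clopen sets $O_{n,i}$, for $i<k_n$, with empty intersection. Let $U_{n+1}$ be the non-empty $\Sigma^1_1$ set of tuples within one $F$-class whose $i$th face $u^i$ lies in $U_n'$ and satisfies $K_n(u^i)\subseteq O_{n,i}$ for every $i$.

We obtain a continuous homomorphism $\varphi_0$ from eventual equality on $\prod k_n$ to $F$, with
$$K_n(\varphi_0(c))\subseteq O_{n,c(n)}\qquad\text{for all }c,n.$$
Let $\psi_0(y)(n)$ be the least $i$ with $y\notin O_{n,i}$. If $y\in P_{\varphi_0(c)}$, then $y\in O_{n,c(n)}$ for all large $n$. Hence $\psi_0(y)$ is eventually different from $c$.

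The sections of $P$ are non-empty, so each class of $R=(\varphi_0\times\varphi_0)^{-1}(F)$ consists of sequences eventually different from one fixed sequence. Thus $R$ is meager. Apply Lemma 2.2 to $R$ and $D=\{(c,d):\varphi_0(c)=\varphi_0(d)\}$, obtaining a concatenation map $\theta$ on $\prod_nk_{l_n}$. Since $\theta(c)(l_n)=c(n)$, the maps
$$\varphi=\varphi_0\circ\theta,\qquad\psi(y)(n)=\psi_0(y)(l_n)$$
give alternative (2).

**Complexity.** Let $X=Y=\mathbb N^{\mathbb N}$ and let $F,P$ be $\Delta^1_1(z)$. Embed $Y$ recursively as a subspace of $2^{\mathbb N}$. By the effective form of Saint Raymond's theorem ([Mo, 4F.16, 4F.18], stated in [KW, §2.1]), the sequence $(K_n)$ can be taken $\Delta^1_1(z)$. So the proof above needs no parameter beyond $z$.

If a Borel uniformization exists, then $Z=\varnothing$. By $\Delta^1_1$ selection and separation, there is a $\Delta^1_1(z)$ set of codes of invariant maps such that, for every $x$, one of these maps sends $x$ into $P_x$. Using the least such code at each $x$ gives an invariant $\Delta^1_1(z)$ uniformization.

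Alternative (1) is therefore equivalent to the existence of an invariant $\Delta^1_1(z)$ uniformization. By Kleene's restricted quantification theorem [Mo, 4D.3], this is a $\boldsymbol\Pi^1_1$ condition on the codes. ∎
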